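\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cH{{\mathcal H}}
\def\cW{{\mathcal W}}

\title[A short proof of a small deviation theorem]
{A short proof of the small deviation theorem for time-changed Brownian
motions, with applications to second-order chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobbs and Melcher found the joint small deviation asymptotics, at finitely many
times, of the running maximum of a Brownian motion with an independent clock.
We derive their theorem from optional stopping, the Markov property and a union
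bound. We also give a short proof of their application to second-order chaos,
in a corrected form and without its decay hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

This paper concerns the probability that the running maximum of a time-changed
Brownian motion lies in prescribed small intervals at several times. Estimates
of this kind are the main ingredient in functional versions of Chung's law of
the iterated logarithm \cite{CKL,KL}. Dobbs and Melcher \cite{DM} obtained one
for a general class of independent clocks, and our aim is to give an elementary
proof of it. We also treat the processes that motivated their work, the
stochastic integrals
\begin{equation}\label{e.Z}
Z(t)=\int_0^t\omega(W_s,dW_s).
\end{equation}
Here $W$ is the Brownian motion of a real abstract Wiener space $(\cW,\cH,\mu)$,
and $\omega\neq0$ is a continuous antisymmetric bilinear form on $\cW$. The
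integral is constructed in Section \ref{s.chaos}.

\subsection{Statement of main results}

Given times $0=t_0<t_1<\cdots<t_m$ and a process $X$, we write
$\Delta_it=t_i-t_{i-1}$ and $\Delta_iX=X(t_i)-X(t_{i-1})$. The hypothesis on the
clock is taken from \cite[Assumption 1.1]{DM}. (Statement numbers in \cite{DM}
refer to the arXiv version.)

\begin{assumption}\label{a.clock}
The process $C$ has continuous non-decreasing paths starting from $0$. There
are constants $\alpha>0$, $\beta\in\mathbb{R}$ and $K(s,t)\in(0,\infty)$,
$0\le s<t$, for which
\[
\lim_{\varepsilon\downarrow0}\varepsilon^\alpha|\log\varepsilon|^\beta
 \log\P\left(\sum_{i=1}^md_i\Delta_iC\le\varepsilon\right)
 =-\left(\sum_{i=1}^m\bigl(d_i^\alpha K(t_{i-1},t_i)\bigr)^{1/(1+\alpha)}
 \right)^{1+\alpha}
\]
whenever $m\ge1$, $0=t_0<\cdots<t_m$ and $d_1>\cdots>d_m>0$.
\end{assumption}

The main theorem is the following.

\begin{theorem}\label{t.main}
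Let $C$ satisfy Assumption \ref{a.clock}, let $B$ be a standard Brownian motion
independent of $C$, and put $M(t)=\sup_{0\le s\le t}|B(C(s))|$. If
$0=t_0<\cdots<t_m$, $0<b_1<\cdots<b_m$ and $0\le a_i<b_i$ for each $i$, then
\[
\lim_{\varepsilon\downarrow0}
 \varepsilon^{2\alpha/(1+\alpha)}|\log\varepsilon|^{\beta/(1+\alpha)}
 \log\P\left(\bigcap_{i=1}^m\{a_i\varepsilon\le M(t_i)\le b_i\varepsilon\}\right)
 =-I(b),
\]
where
\[
I(b):=2^{-\beta/(1+\alpha)}(1+\alpha)^{1+\beta/(1+\alpha)}
 \left(\frac{\pi^2}{8\alpha}\right)^{\alpha/(1+\alpha)}
 \sum_{i=1}^m\left(\frac{K(t_{i-1},t_i)}{b_i^{2\alpha}}\right)^{1/(1+\alpha)}.
\]
\end{theorem}

This contains \cite[Theorem 1.3]{DM}, which has the additional hypothesis
$b_{i-1}\le a_i$.

For the application, define an operator $Q$ on $\cH$ by
$\langle Qh,k\rangle=\omega(h,k)$. It is compact (see Section \ref{s.chaos}).
Let $\{\sigma_k\}$ be its non-zero singular values, repeated according to
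multiplicity, and set $\|\omega\|_1:=\sum_k\sigma_k$.

\begin{theorem}\label{t.chaos}
The sum $\|\omega\|_1$ is finite. The process \eqref{e.Z} has the same law as
$B\circ C$, where
\begin{equation}\label{e.C}
C(t)=\sum_k\sigma_k^2\int_0^t(W^k_s)^2\,ds
\end{equation}
and $B,W^1,W^2,\ldots$ are independent standard Brownian motions. For
$0=t_0<\cdots<t_m$ and $d_1>\cdots>d_m>0$,
\begin{equation}\label{e.clock}
\lim_{\varepsilon\downarrow0}\varepsilon
 \log\P\left(\sum_{i=1}^md_i^2\Delta_iC\le\varepsilon\right)
 =-\frac18\|\omega\|_1^2\left(\sum_{i=1}^md_i\Delta_it\right)^2,
\end{equation}
and for $a_i,b_i$ as in Theorem \ref{t.main},
\begin{equation}\label{e.chaos}
\lim_{\varepsilon\downarrow0}\varepsilon\log\P\left(\bigcap_{i=1}^m
 \Bigl\{a_i\varepsilon\le\sup_{0\le s\le t_i}|Z(s)|\le b_i\varepsilon\Bigr\}\right)
 =-\frac\pi4\|\omega\|_1\sum_{i=1}^m\frac{\Delta_it}{b_i}.
\end{equation}
\end{theorem}

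\begin{remark}
Theorem \ref{t.chaos} is \cite[Theorem 1.4]{DM}, with the hypothesis that the
weights are $O(k^{-r})$ for some $r>1$ removed, and with two corrections.

First, the constant in \eqref{e.clock} is printed there as $1/2$. The correct
value $1/8$ appears in \cite[Proposition 3.14]{DM}.

Second, that statement uses $\|\omega(e_k,\cdot)\|_\cH=\|Qe_k\|_\cH$ in place of
$\sigma_k$, for an orthonormal basis $\{e_k\}$ unrelated to $\omega$. The two
agree when the basis diagonalizes $Q^*Q$, which gives the clock of
\cite[Theorem 3.10]{DM}, but the basis cannot be arbitrary. For
$\omega(x,y)=x_1y_2-x_2y_1$ on $\mathbb{R}^3$, the sum $\sum_k\|Qe_k\|$ is $2$ in
the standard basis and $1+\sqrt2$ in the basis $e_1,(e_2\pm e_3)/\sqrt2$, while
the left side of \eqref{e.chaos} does not depend on a basis.
\end{remark}

\subsection{Discussion}

For a single time, small deviations of \eqref{e.Z} were found by Shi \cite{Shi}
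for the L\'evy area and by R\'emillard \cite{Rem} in any finite dimension.
Aurzada and Lifshits \cite{AL} treated general iterated processes, again for a
single time. Estimates at several times were proved by Chen, Kuelbs and Li
\cite{CKL} for stable processes and by Kuelbs and Li \cite{KL} for the
finite-dimensional integrals.

The only proof of Theorem \ref{t.main} that we know is the one in \cite{DM},
which adapts \cite{KL} and consists of two propositions and four lemmas. Its
upper bound rests on Anderson's inequality and Chung's estimate for the Brownian
maximum. Its lower bound forces the path to be near the origin at each $t_i$ and
invokes \v{S}id\'ak's lemma to separate this constraint from the others. The
resulting product is expanded into $2^m$ terms, and a further Laplace transform
estimate shows that the cost of the constraint, which depends on the clock, is
negligible.

Two observations make these steps unnecessary. First, the strip confining the
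path widens strictly at each $t_i$. A path that has survived so far is therefore
already well inside the next strip, and need not be steered anywhere. The price
of starting off center is the constant $\cos(\pi b_{i-1}/2b_i)$, whatever the
clock and whatever $\varepsilon$. Second, the constraints
$M(t_i)\ge a_i\varepsilon$ can be ignored until the end, and then restored by a
union bound, because $I$ is strictly decreasing in each variable.

We keep from \cite{KL,DM} the idea of conditioning on the clock and passing to
its Laplace transform. A strict comparison of rates also occurs in
\cite[Proposition 2.8]{DM}, where it is applied to the terms of the expansion.
The cosine martingale of Lemma \ref{l.strip} is classical. For Brownian motion
in tubes of varying width see Novikov \cite{Nov} and Harris and Roberts
\cite{HR}; the latter use this martingale, and also obtain upper bounds from a
slightly wider tube, as we do. In Section \ref{s.chaos}, the finiteness of
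$\|\omega\|_1$ is a case of a theorem of Goodman (see
\cite[Chapter I, \S4]{Kuo}), and the exponential martingale in Lemma \ref{l.L2}
is the usual change of measure for quadratic functionals (see \cite{DY}).

Section \ref{s.SB} contains the whole proof of Theorem \ref{t.main}, and Section
\ref{s.chaos} contains that of Theorem \ref{t.chaos}. We do not revisit the laws
of the iterated logarithm stated in \cite{DM}.

\section{Small deviation estimates}\label{s.SB}

As in \cite{DM}, we begin by rewriting Assumption \ref{a.clock} with de Bruijn's
Tauberian theorem \cite[Theorem 4.12.9]{BGT}. This section uses only the
implication from (i) to (ii), whose proof is recalled in Remark \ref{r.abel}.

\begin{theorem}\label{t.taub}
For a random variable $X\ge0$ and constants $\alpha,K>0$ and
$\beta\in\mathbb{R}$, the following are equivalent.
\begin{itemize}
\item[(i)] As $\varepsilon\downarrow0$,
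$\varepsilon^\alpha|\log\varepsilon|^\beta\log\P(X\le\varepsilon)\to-K$.
\item[(ii)] As $\lambda\to\infty$,
\[
\lambda^{-\alpha/(1+\alpha)}(\log\lambda)^{\beta/(1+\alpha)}\log\E e^{-\lambda X}
\to-(1+\alpha)^{1+\beta/(1+\alpha)}(\alpha^{-\alpha}K)^{1/(1+\alpha)}.
\]
\end{itemize}
\end{theorem}

\begin{notation}
Fix the times $t_i$ and let
$\psi(\varepsilon)=\varepsilon^{2\alpha/(1+\alpha)}|\log\varepsilon|^{\beta/(1+\alpha)}$.
Call $b\in\mathbb{R}^m$ \emph{admissible} if $0<b_1<\cdots<b_m$. For such $b$,
put $b_0=0$ and
\[
F_\varepsilon(b)=\bigcap_{i=1}^m\{M(t_i)\le b_i\varepsilon\},\qquad
L_\varepsilon(b)=\E\exp\left(-\frac{\pi^2}{8\varepsilon^2}
 \sum_{i=1}^m\frac{\Delta_iC}{b_i^2}\right).
\]
\end{notation}

Take $d_i=b_i^{-2}$ in Assumption \ref{a.clock} and
$\lambda=\pi^2/(8\varepsilon^2)$ in Theorem \ref{t.taub}. Since
$\log\lambda\sim2|\log\varepsilon|$, we get
\begin{equation}\label{e.L}
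\lim_{\varepsilon\downarrow0}\psi(\varepsilon)\log L_\varepsilon(b)=-I(b)
\qquad\text{for every admissible }b.
\end{equation}
We need just one estimate for Brownian motion.

\begin{lemma}\label{l.strip}
For $|x|<r$ and $s\ge0$, let
$p(x,s,r)=\P(\sup_{0\le u\le s}|x+B(u)|\le r)$. Then, for $0<\theta<1$,
\[
\cos\left(\frac{\pi x}{2r}\right)\exp\left(-\frac{\pi^2s}{8r^2}\right)
\le p(x,s,r)\le
\frac{1}{\cos(\theta\pi/2)}\exp\left(-\frac{\theta^2\pi^2s}{8r^2}\right).
\]
\end{lemma}

\begin{proof}
Let $\tau=\inf\{u\ge0:|x+B(u)|>r\}$, so that $p(x,s,r)=\P(\tau\ge s)$. For real
$\kappa$, the process $e^{\kappa^2u/2}\cos(\kappa(x+B(u)))$ is a martingale. By
optional stopping,
\[
U:=e^{\kappa^2(s\wedge\tau)/2}\cos\bigl(\kappa(x+B(s\wedge\tau))\bigr)
\]
has mean $\cos\kappa x$. Note that $|x+B(s\wedge\tau)|\le r$, with equality if
$\tau<s$. For $\kappa=\pi/(2r)$ we therefore have
$U\le e^{\kappa^2s/2}1_{\{\tau\ge s\}}$, and for $\kappa=\theta\pi/(2r)$ we have
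$U\ge\cos(\theta\pi/2)e^{\kappa^2s/2}1_{\{\tau\ge s\}}$. Taking expectations
gives the two bounds.
\end{proof}

The Markov property now yields the case $a_1=\cdots=a_m=0$ of the theorem.

\begin{prop}\label{p.F}
For every admissible $b$,
$\lim_{\varepsilon\downarrow0}\psi(\varepsilon)\log\P(F_\varepsilon(b))=-I(b)$.
\end{prop}

\begin{proof}
Condition on $C$. The times $s_i=C(t_i)$ are then fixed, and $B$ is still a
Brownian motion. Since $C$ maps $[0,t_i]$ onto $[0,s_i]$ and the $b_i$ increase,
$F_\varepsilon(b)=A_1\cap\cdots\cap A_m$, where
\[
A_i=\Bigl\{\sup_{s_{i-1}\le u\le s_i}|B(u)|\le b_i\varepsilon\Bigr\}.
\]
On $A_1\cap\cdots\cap A_{i-1}$ we have $|B(s_{i-1})|\le b_{i-1}\varepsilon$ (for
$i=1$ this says $B(0)=0$). On that event, the probability of $A_i$ given the path
of $B$ up to time $s_{i-1}$ is $p(B(s_{i-1}),\Delta_iC,b_i\varepsilon)$, which by
Lemma \ref{l.strip} lies between
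\[
\cos\left(\frac{\pi b_{i-1}}{2b_i}\right)
 \exp\left(-\frac{\pi^2\Delta_iC}{8b_i^2\varepsilon^2}\right)
\quad\text{and}\quad
\frac1{\cos(\theta\pi/2)}
 \exp\left(-\frac{\theta^2\pi^2\Delta_iC}{8b_i^2\varepsilon^2}\right).
\]
Multiplying these bounds over $i$ and then averaging over $C$, we obtain
\[
L_\varepsilon(b)\prod_{i=1}^m\cos\left(\frac{\pi b_{i-1}}{2b_i}\right)
\le\P(F_\varepsilon(b))\le
\frac{L_\varepsilon(b/\theta)}{\cos^m(\theta\pi/2)}.
\]
The cosines do not depend on $\varepsilon$, and they are positive because
$b_{i-1}<b_i$ and $\theta<1$. By \eqref{e.L}, every limit point of
$\psi(\varepsilon)\log\P(F_\varepsilon(b))$ lies in $[-I(b),-I(b/\theta)]$. Now
let $\theta\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For each $j$, form $b^{(j)}$ from $b$ by lowering the $j$th coordinate to a number
strictly between $\max(a_j,b_{j-1})$ and $b_j$. Then $b^{(j)}$ is admissible, and
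$I(b^{(j)})>I(b)$ because $K(t_{j-1},t_j)>0$. If $F_\varepsilon(b)$ occurs and
$M(t_j)<a_j\varepsilon$, then $F_\varepsilon(b^{(j)})$ occurs. Hence
\[
\P(F_\varepsilon(b))-\sum_{j=1}^m\P(F_\varepsilon(b^{(j)}))
\le\P\left(\bigcap_{i=1}^m\{a_i\varepsilon\le M(t_i)\le b_i\varepsilon\}\right)
\le\P(F_\varepsilon(b)).
\]
Since $\psi(\varepsilon)\to0$ and $I(b^{(j)})>I(b)$, Proposition \ref{p.F} gives
$\P(F_\varepsilon(b^{(j)}))=o(\P(F_\varepsilon(b)))$ for each $j$. The middle term
is thus $(1+o(1))\P(F_\varepsilon(b))$, and the theorem follows from Proposition
\ref{p.F}.
\end{proof}

\begin{remark}\label{r.abel}
For completeness, here is the standard proof that (i) implies (ii) in Theorem
\ref{t.taub}. Put $h=\lambda^{-1/(1+\alpha)}(\log\lambda)^{-\beta/(1+\alpha)}$,
$w=\lambda h$ and $K'=(1+\alpha)^\beta K$. As $\lambda\to\infty$ we have
$w\to\infty$, and (i) gives $w^{-1}\log\P(X\le hu)\to-K'u^{-\alpha}$ for each
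$u>0$. For $u,\delta>0$ and $n\in\mathbb{N}$,
\[
e^{-wu}\P(X\le hu)\le\E e^{-\lambda X}
\le e^{-wn\delta}+\sum_{j=1}^ne^{-w(j-1)\delta}\P(X\le hj\delta).
\]
Let
$\Lambda=\min_{u>0}(u+K'u^{-\alpha})=(1+\alpha)(\alpha^{-\alpha}K')^{1/(1+\alpha)}$.
Choosing the minimizing $u$ and a fixed $n\ge\Lambda/\delta$, we see that every
limit point of $w^{-1}\log\E e^{-\lambda X}$ lies in
$[-\Lambda,-\Lambda+\delta]$. Letting $\delta\downarrow0$ gives (ii).
\end{remark}

\section{Applications to second-order chaos}\label{s.chaos}

To prove Theorem \ref{t.chaos}, we put $\omega$ in normal form at the outset, so
that $Z$ becomes a weighted sum of independent L\'evy areas. We then identify the
clock and estimate its Laplace transform term by term.

\begin{notation}
Write $\cH_*$ for the set of $h\in\cH$ such that $\langle h,\cdot\rangle$ has a
continuous extension to $\cW$. For $h\in\cH_*$, the processes
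$\langle h,W_t\rangle$ are jointly centered Gaussian, with
$\E[\langle h,W_s\rangle\langle k,W_t\rangle]=\langle h,k\rangle\min(s,t)$. Let
$\|\omega\|$ be the norm of $\omega$ as a bilinear form on $\cW$, and let
$h\otimes k$ denote the operator $x\mapsto\langle h,x\rangle k$ on $\cH$.
\end{notation}

We use three standard facts \cite{Bog,Kuo}: $\cH_*$ is dense in $\cH$, the
inclusion $\cH\subset\cW$ is compact with dense range, and
$\E\|W_1\|_\cW^2<\infty$.

Continuity of $\omega$ gives $\|Qh\|_\cH\le c\|h\|_\cW$ for some constant $c$, so
$Q$ is compact. It is also skew-adjoint and non-zero. By the spectral theorem
there are a finite or countable orthonormal family $\{u_j,v_j\}$ and numbers
$q_j>0$ with
\begin{equation}\label{e.Q}
Q=\sum_jq_j(u_j\otimes v_j-v_j\otimes u_j).
\end{equation}
The $\sigma_k$ are the $q_j$, each listed twice. Since
$\langle Qh,\cdot\rangle=\omega(h,\cdot)$, the range of $Q$ lies in $\cH_*$. In
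particular, $u_j,v_j\in\cH_*$.

\begin{lemma}\label{l.trace}
We have $\|\omega\|_1=2\sum_jq_j\le2\|\omega\|\,\E\|W_1\|_\cW^2<\infty$.
\end{lemma}

\begin{proof}
If $h_1,\ldots,h_n\in\cH_*$ are orthonormal, then
$\sum_j\langle h_j,W_1\rangle h_j$ is the conditional expectation of $W_1$ given
the variables $\langle h_j,W_1\rangle$. By Jensen's inequality,
$\E\|\sum_jg_jh_j\|_\cW^2\le\E\|W_1\|_\cW^2$ for independent standard normal
variables $g_j$. The Cauchy--Schwarz inequality now gives
\[
\sum_{j\le n}q_j=\sum_{j\le n}\omega(u_j,v_j)
=\E\,\omega\biggl(\sum_{j\le n}g_ju_j,\sum_{j\le n}g_jv_j\biggr)
\le\|\omega\|\,\E\|W_1\|_\cW^2.\qedhere
\]
\end{proof}

We now construct $Z$. For $h,k\in\cH_*$, set
$J_t(h\otimes k)=\int_0^t\langle h,W_s\rangle\,d\langle k,W_s\rangle$, and extend
$J$ linearly to finite sums $R$ of such operators. Doob's inequality and the
It\^o isometry give
\begin{equation}\label{e.iso}
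\E\sup_{s\le t}J_s(R)^2\le4\,\E J_t(R)^2=2t^2\|R\|_{HS}^2.
\end{equation}
Thus $J$ extends by continuity to a map from all Hilbert--Schmidt operators to
continuous martingales, and we define $Z(t)=J_t(Q)$.

This is the process of \cite{DG,DM}. It is defined there as the limit of
$\int_0^t\omega(P_nW_s,dP_nW_s)$, for finite-rank orthogonal projections $P_n$
with ranges in $\cH_*$ increasing to the identity. These integrals equal
$J_t(P_nQP_n)$, and $P_nQP_n\to Q$ in Hilbert--Schmidt norm.

\subsection{Representation as a time change}

We use the classical description of the planar L\'evy area
\cite[Chapter VI, Example 6.1]{IW}. If $X$ and $Y$ are independent standard
Brownian motions and
\begin{equation}\label{e.area}
S(t)=\int_0^t(X_s\,dY_s-Y_s\,dX_s),\qquad T(t)=\int_0^t(X_s^2+Y_s^2)\,ds,
\end{equation}
then $\gamma=S\circ T^{-1}$ is a standard Brownian motion independent of $T$.

\begin{prop}\label{p.rep}
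The process $Z$ has the law of $B\circ C$, where $C$ is given by \eqref{e.C} and
$B$ is a standard Brownian motion independent of $C$.
\end{prop}

\begin{proof}
Define $S_j,T_j,\gamma_j$ as above from $X=\langle u_j,W\rangle$ and
$Y=\langle v_j,W\rangle$. These planar Brownian motions are independent for
different $j$, so the processes $\gamma_1,T_1,\gamma_2,T_2,\ldots$ are
independent. By \eqref{e.Q} and \eqref{e.iso},
$Z(t)=\sum_jq_jS_j(t)$ in $L^2$, and $S_j=\gamma_j\circ T_j$.

The process $C=\sum_jq_j^2T_j$ has the form \eqref{e.C}. Its terms are
non-negative and non-decreasing, and $\E C(t)=t^2\sum_jq_j^2<\infty$. Hence the
series almost surely converges locally uniformly, and $C$ is continuous.
Conditioning on the $T_j$, we get for $0=t_0<\cdots<t_m$ and real $\xi_l$
\[
\E\exp\biggl(\mathrm{i}\sum_{l=1}^m\xi_l\sum_{j\le n}q_j\Delta_lS_j\biggr)
=\E\exp\biggl(-\frac12\sum_{l=1}^m\xi_l^2\sum_{j\le n}q_j^2\Delta_lT_j\biggr).
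\]
Letting $n\to\infty$ shows that $(\Delta_lZ)_{l\le m}$ has characteristic function
$\E\exp(-\frac12\sum_l\xi_l^2\Delta_lC)$. So do the increments of $B\circ C$.
Both processes are continuous and start from $0$, so their laws agree.
\end{proof}

\subsection{Small deviations for the clock}

The Cameron--Martin formula (\cite[Chapter XI, Corollary 1.8]{RY} and scaling)
states that, for $c,t>0$ and $x\in\mathbb{R}$,
\begin{equation}\label{e.CM}
\E\exp\left(-\frac{c^2}2\int_0^t(x+B(s))^2\,ds\right)
=\frac{\exp(-\frac12cx^2\tanh ct)}{\sqrt{\cosh ct}}.
\end{equation}
The next bounds hold for every $\lambda>0$, which is what allows us to sum over
$k$ with no condition on the decay of $\sigma_k$.

\begin{lemma}\label{l.L2}
Let $0=t_0<\cdots<t_m$ and $d_1>\cdots>d_m>0$. Put $D=\sum_id_i\Delta_it$ and
\[
\varphi(\lambda)=\E\exp\left(-\frac{\lambda^2}2\sum_{i=1}^md_i^2
 \int_{t_{i-1}}^{t_i}B(s)^2\,ds\right).
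\]
Then $e^{-\lambda D/2}\le\varphi(\lambda)\le2^{m/2}e^{-\lambda D/2}$ for all
$\lambda>0$.
\end{lemma}

\begin{proof}
The right side of \eqref{e.CM} is at most $\sqrt2\,e^{-ct/2}$ for every $x$. The
upper bound follows by the Markov property at $t_{m-1},\ldots,t_1$.

For the lower bound, let $\rho=\sum_id_i1_{(t_{i-1},t_i]}$ and
$N_t=-\lambda\int_0^t\rho(s)B(s)\,dB(s)$, so that
$\varphi(\lambda)=\E\exp(-\langle N\rangle_{t_m}/2)$. With $d_{m+1}=0$, It\^o's
formula and summation by parts give
\[
N_t=\frac\lambda2\int_0^t\rho(s)\,ds
 -\frac\lambda2\sum_{i=1}^m(d_i-d_{i+1})B(t\wedge t_i)^2\le\frac{\lambda D}2.
\]
The local martingale $\exp(N-\langle N\rangle/2)$ is therefore bounded, and
\[
1=\E\exp\bigl(N_{t_m}-\langle N\rangle_{t_m}/2\bigr)
\le e^{\lambda D/2}\varphi(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.chaos}]
The first two assertions are Lemma \ref{l.trace} and Proposition \ref{p.rep}. By
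independence of the $W^k$,
\[
\frac1\lambda\log\E\exp\left(-\frac{\lambda^2}2\sum_{i=1}^md_i^2\Delta_iC\right)
=\sum_k\frac{\log\varphi(\lambda\sigma_k)}\lambda.
\]
By Lemma \ref{l.L2}, the $k$th term lies in $[-\sigma_kD/2,0]$ and tends to
$-\sigma_kD/2$ as $\lambda\to\infty$. By dominated convergence, the sum tends to
$-\|\omega\|_1D/2$. This is condition (ii) of Theorem \ref{t.taub}, in the
variable $\lambda^2/2$, with $\alpha=1$, $\beta=0$ and $K=\|\omega\|_1^2D^2/8$.
The corresponding condition (i) is \eqref{e.clock}.

Replacing $d_i$ by $\sqrt{d_i}$ in \eqref{e.clock}, we see that $C$ satisfies
Assumption \ref{a.clock} with $\alpha=1$, $\beta=0$ and
$K(s,t)=\|\omega\|_1^2(t-s)^2/8$. For these values
$I(b)=\frac\pi4\|\omega\|_1\sum_i\Delta_it/b_i$, so Theorem \ref{t.main} gives
\eqref{e.chaos}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
F.~Aurzada and M.~Lifshits.
\newblock On the small deviation problem for some iterated processes.
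\newblock {\em Electron. J. Probab.}, 14:1992--2010, 2009.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular Variation}.
\newblock Cambridge University Press, 1987.

\bibitem{Bog}
V.~I. Bogachev.
\newblock {\em Gaussian Measures}.
\newblock American Mathematical Society, 1998.

\bibitem{CKL}
X.~Chen, J.~Kuelbs, and W.~Li.
\newblock A functional LIL for symmetric stable processes.
\newblock {\em Ann. Probab.}, 28:258--276, 2000.

\bibitem{DM}
D.~Dobbs and T.~Melcher.
\newblock Small deviations for time-changed Brownian motions and applications to
second-order chaos.
\newblock {\em Electron. J. Probab.}, 19(85):1--23, 2014. arXiv:1309.0705.

\bibitem{DY}
C.~Donati-Martin and M.~Yor.
\newblock On some examples of quadratic functionals of Brownian motion.
\newblock {\em Adv. in Appl. Probab.}, 25:570--584, 1993.

\bibitem{DG}
B.~K. Driver and M.~Gordina.
\newblock Heat kernel analysis on infinite-dimensional Heisenberg groups.
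\newblock {\em J. Funct. Anal.}, 255:2395--2461, 2008.

\bibitem{HR}
S.~C. Harris and M.~I. Roberts.
\newblock The unscaled paths of branching Brownian motion.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:579--608, 2012.
arXiv:1001.2471.

\bibitem{IW}
N.~Ikeda and S.~Watanabe.
\newblock {\em Stochastic Differential Equations and Diffusion Processes}.
\newblock North-Holland, second edition, 1989.

\bibitem{KL}
J.~Kuelbs and W.~Li.
\newblock A functional LIL for stochastic integrals and the L\'evy area process.
\newblock {\em J. Theoret. Probab.}, 18:261--289, 2005.

\bibitem{Kuo}
H.-H. Kuo.
\newblock {\em Gaussian Measures in Banach Spaces}.
\newblock Lecture Notes in Mathematics 463. Springer, 1975.

\bibitem{Nov}
A.~A. Novikov.
\newblock On estimates and the asymptotic behavior of nonexit probabilities of a
Wiener process to a moving boundary.
\newblock {\em Math. USSR Sbornik}, 38:495--505, 1981.

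\bibitem{Rem}
B.~R\'emillard.
\newblock On Chung's law of the iterated logarithm for some stochastic integrals.
\newblock {\em Ann. Probab.}, 22:1794--1802, 1994.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous Martingales and Brownian Motion}.
\newblock Springer, third edition, 1999.

\bibitem{Shi}
Z.~Shi.
\newblock Liminf behaviours of the windings and L\'evy's stochastic areas of
planar Brownian motion.
\newblock {\em S\'eminaire de Probabilit\'es}, 28:122--137, 1994.

\end{thebibliography}

\end{document}
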